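\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\aw}{\operatorname{aw}}
\newcommand{\awu}{\operatorname{aw}_u}

\title{A short proof of the formula for anti-van der Waerden numbers of 3-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\aw([n],3)$ be the least number of colors that forces a rainbow $3$-term arithmetic progression in $\{1,\ldots,n\}$ when every color is used. Berikkyzy, Schulte and Young proved that, for $7\cdot 3^{m-2}<n\le 21\cdot 3^{m-2}$, this number is $m+2$ if $n=3^m$ and $m+3$ otherwise, and that some extremal coloring is unitary. We give a short, self-contained proof. Its main point is that, in a shortest interval containing all the colors, the positions at which new colors appear grow by a factor of exactly $3$ or at least $5$, except possibly at the last step. The proof uses no results on cyclic groups and no computed values.
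\end{abstract}

\noindent{\bf Keywords.} arithmetic progression; anti-van der Waerden number; rainbow-free coloring; unitary coloring.

\section{Introduction}

For integers $a\le b$, write $[a,b]$ for the \emph{interval} $\{a,a+1,\ldots,b\}$, and put $[n]=[1,n]$. A \emph{$3$-AP} is a set of three integers $x<y<z$ with $x+z=2y$. In a colored interval, a $3$-AP is \emph{rainbow} if its terms have three different colors, and the coloring is \emph{rainbow-free} if no $3$-AP is rainbow. An \emph{exact $r$-coloring} is one that uses precisely $r$ colors. An integer is \emph{uniquely colored} if no other integer of the interval shares its color, and a coloring that has such an integer is \emph{unitary}.

For $n\ge 2$, the \emph{anti-van der Waerden number} $\aw([n],3)$ is the least $r\ge 2$ for which $[n]$ has no rainbow-free exact $r$-coloring. Allowing only unitary colorings in this definition gives the number $\awu([n],3)$.

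Early work on rainbow $3$-APs, by Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c \cite{J} and by Axenovich and Fon-Der-Flaass \cite{AF}, concerned $3$-colorings whose color classes are all large. Butler et al.\ \cite{awpaper} studied the number of colors instead. They proved that $\lceil\log_3 n\rceil+2\le\aw([n],3)\le\lceil\log_2 n\rceil+1$ for $n\ge 9$, found the values in Table~\ref{tab:aw} by computer, and predicted that the lower bound is close to the truth.

\begin{table}[htp]
\centering
\begin{tabular}{c|cccccccc}
$n$ & 2--3 & 4--7 & 8 & 9 & 10--21 & 22--26 & 27 & 28--58\\\hline
$\aw([n],3)$ & 3 & 4 & 5 & 4 & 5 & 6 & 5 & 6
\end{tabular}
\caption{\label{tab:aw}Values computed in \cite{awpaper}. They are not used below.}
\end{table}

\begin{conjecture}[\cite{awpaper}]\label{conj}
The difference $\aw([n],3)-\lceil\log_3 n\rceil$ is bounded above.
\end{conjecture}

Berikkyzy, Schulte and Young settled Conjecture~\ref{conj} with an exact formula.

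\begin{theorem}[\cite{BSY}]\label{main}
Let $n\ge 2$, and let $m\ge 0$ be the integer with $7\cdot 3^{m-2}<n\le 21\cdot 3^{m-2}$. Then
\[
\awu([n],3)=\aw([n],3)=
\begin{cases}
m+2, & \text{if } n=3^m,\\
m+3, & \text{if } n\ne 3^m.
\end{cases}
\]
\end{theorem}

The proof in \cite{BSY}, which is the only earlier one we know of, is an induction on $n$ that starts from computed values. A case analysis over subintervals and residues modulo $3$ shows that either some residue class contains all but at most one of the colors, or the coloring has a particular form, called special. Special colorings are then handled by means of the formula for $\aw(\z_n,3)$ from \cite{awpaper}.

We give a direct proof that needs neither this dichotomy nor any result on $\z_n$. Several of its ingredients come from the two earlier papers. Passing to a shortest interval that contains every color is an idea of Butler et al., and so is tracking the first occurrence of each color; they showed that these occurrences grow by a factor of at least $2$ \cite[Lemma 2.5]{awpaper}. The progressions behind Lemma~\ref{fold}(i) and (ii) are used throughout \cite{BSY}. The eight-term pattern in Section~\ref{sec:pf} is the one that defines special colorings, and excluding $n=3^m$ by adding a ninth term is also taken from \cite{BSY}. Our lower bound is a closed form of the tripling construction used in both papers.

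The new ingredient is the identity $c(|b-2x|)=c(x)$ of Lemma~\ref{fold}(iii), where $b$ is the first occurrence of a color. (A related reflection argument appears in \cite{BSY}, for special colorings only.) This identity improves the growth factor from $2$ to $3$ and also excludes every factor strictly between $3$ and $5$, after which only one configuration remains to be examined.

Section~\ref{sec:lem} establishes the identity and two consequences of it. Theorem~\ref{main} is deduced in Section~\ref{sec:pf}.

\section{Lemmas}\label{sec:lem}

Throughout this section, $L\ge 1$ and $c$ is a rainbow-free coloring of $[0,L]$ in which both $0$ and $L$ are uniquely colored. Call $b\in[1,L]$ \emph{new} if $b$ is the smallest integer with color $c(b)$. Every color other than $c(0)$ has exactly one new integer, and $1$ and $L$ are new.

\begin{lemma}\label{fold}
Let $b$ be new and let $x$ be an integer.
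\begin{enumerate}[(i)]
\item If $0<x\le L/2$, then $c(2x)=c(x)$.
\item If $b/2\le x<b$, then $c(2x-b)=c(x)$.
\item If $b<L$, then $2b<L$, and $c(|b-2x|)=c(x)$ whenever $0<x<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $3$-AP $\{0,x,2x\}$ no other term has the color of $0$, and in $\{2x-b,x,b\}$ no other term has the color of $b$. As neither is rainbow, (i) and (ii) follow.

Now let $b<L$. If $2b\ge L$, then (ii), applied to the new integer $L$, gives $c(2b-L)=c(b)$. This is impossible because $2b-L<b$. Hence $2b<L$.

For $x\ge b/2$ the identity in (iii) is just (ii), so let $0<x<b/2$. Applying (i) and (ii) to $b-x$ gives
\[
c(2b-2x)=c(b-x)=c(b-2x).
\]
The terms of the $3$-AP $\{2x,\,b,\,2b-2x\}$ therefore have the colors $c(x)$, $c(b)$ and $c(b-2x)$. Since $b$ is new, the first and third of these differ from the second, so they are equal.
\end{proof}

\begin{lemma}\label{gap}
If $a$ and $b$ are new and $a<b<L$, then $b=3a$ or $b\ge 5a$.
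\end{lemma}

\begin{proof}
By Lemma~\ref{fold}(iii), $c(|b-2a|)=c(a)$. Since $a$ is new, $|b-2a|\ge a$, and so $b\ge 3a$. We may thus also take $x=2a$ in Lemma~\ref{fold}(iii), obtaining $c(|b-4a|)=c(2a)=c(a)$. Hence $|b-4a|\ge a$, which rules out $3a<b<5a$.
\end{proof}

These two lemmas already suffice for Conjecture~\ref{conj}. For the exact formula we also have to locate the last new integer, $L$.

\begin{lemma}\label{short}
Suppose that $c$ uses exactly $s+2$ colors and that $L<3^s$. Then $s\ge 2$ and, with $q=3^{s-2}$, the integers $q$ and $3q$ are new and $L=7q$.
\end{lemma}

\begin{proof}
Let $1=b_0<b_1<\cdots<b_s=L$ be the new integers. If $s=0$ then $L=1$, and if $s=1$ then $L\ge 3$ by Lemma~\ref{fold}(iii). So $s\ge 2$, and $L<9q$. By Lemma~\ref{gap}, each of the $s-1$ ratios $b_1/b_0,\ldots,b_{s-1}/b_{s-2}$ is equal to $3$ or is at least $5$. If one of them were at least $5$, we would have $L>2b_{s-1}\ge 10q$. Hence they all equal $3$, and
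\[
b_{s-2}=q,\qquad b_{s-1}=3q,\qquad 6q<L<9q.
\]

Call the color of $q$ red and the color of $3q$ blue. By Lemma~\ref{fold}(i), $4q$ is red and $6q$ is blue. By Lemma~\ref{fold}(ii) with $b=L$ and $x=6q$, the integer $12q-L$ is blue as well. Since $4q$ is the midpoint of $12q-L$ and $L-4q$, the integer $L-4q$ must be red or blue. Applying Lemma~\ref{fold}(ii) with $b=L$ and $x=\max\{4q,L-4q\}$, we find that
\[
t=|L-8q|
\]
is red or blue.

Now $t<2q$, and the smallest blue integer is $3q$. So $t$ is red and $q\le t<2q$. By Lemma~\ref{fold}(iii) with $b=3q$, the integer $|3q-2t|$ is also red, and hence is at least $q$. This forces $t=q$. As $L<9q$, we conclude that $L=7q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:pf}

Let $n$ and $m$ be as in the theorem, and let $f(n)$ denote the value it asserts. We show that $[n]$ has a unitary rainbow-free coloring with exactly $f(n)-1$ colors, and has no rainbow-free coloring with more. This is enough: merging colors creates no rainbow $3$-AP, so by merging colors other than that of a fixed uniquely colored integer we obtain a unitary rainbow-free exact $r$-coloring for every $r$ with $2\le r<f(n)$. By translation, we may replace $[n]$ with any interval of $n$ integers.

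\medskip
\noindent\textbf{Lower bound.}
Let $v(x)$ be the exponent of the largest power of $3$ dividing $x$, with $v(0)=\infty$. If $x+z=2y$, then $x$, $-2y$ and $z$ sum to zero, so
\begin{equation}\label{val}
\text{the minimum of } v(x),\ v(y),\ v(z) \text{ is attained at least twice.}
\end{equation}

\textit{Case 1: $n\ge 3^m$.} Color $[0,n-1]$ by $v$. This coloring is rainbow-free by \eqref{val}, and $0$ is uniquely colored. Its colors are $\infty$ and the integers $j\ge 0$ with $3^j<n$. There are $m+1$ of them if $n=3^m$, and $m+2$ otherwise.

\textit{Case 2: $n<3^m$.} Here $m\ge 2$ and $7q<n<9q$, where $q=3^{m-2}$. The interval $J=[-q+1,8q-1]$ has $9q-1$ elements. Give each $x\in J$ that is not a multiple of $q$ the color $v(x)$, which is less than $m-2$. Color the multiples of $q$ with four further colors:
\[
\begin{array}{c|cccccccc}
x & 0 & q & 2q & 3q & 4q & 5q & 6q & 7q\\\hline
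\text{color} & \text{white} & \text{red} & \text{red} & \text{blue} & \text{red} & \text{blue} & \text{blue} & \text{black}
\end{array}
\]
By \eqref{val}, a rainbow $3$-AP would consist of multiples of $q$, and so it would contain $0$ or $7q$. But for $i=1,2,3$, the table shows that neither $\{0,iq,2iq\}$ nor $\{(7-2i)q,(7-i)q,7q\}$ is rainbow. So the coloring is rainbow-free. All $(m-2)+4=m+2$ colors occur in $[0,7q]$, and $0$ is uniquely colored. Restricting to an interval of $n$ integers that contains $[0,7q]$ and lies in $J$ gives the required coloring.

\medskip
\noindent\textbf{Upper bound.}
Let $c$ be a rainbow-free coloring of an interval $I$ of $n$ integers with exactly $s+2$ colors, where $s\ge 0$. Choose a shortest subinterval that contains every color, and translate so that it is $[0,L]$. By minimality, $0$ and $L$ are uniquely colored within $[0,L]$, so Section~\ref{sec:lem} applies to the restriction of $c$ to $[0,L]$. By Lemma~\ref{short}, either $L\ge 3^s$ or $L=7\cdot 3^{s-2}$. In both cases
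\[
7\cdot 3^{s-2}\le L<n\le 7\cdot 3^{m-1},
\]
so $s\le m$. Thus $c$ uses at most $m+2$ colors, which is the desired bound when $n\ne 3^m$.

It remains to exclude $s=m$ when $n=3^m$. In that case $L<3^s$, so Lemma~\ref{short} gives $L=7q$ and $n=9q$, with $q$ and $3q$ new. In particular, the sets
\[
A=\{c(0),c(q)\}\qquad\text{and}\qquad B=\{c(3q),c(7q)\}
\]
are disjoint and have two elements each. Also $c(4q)=c(q)$ and $c(6q)=c(3q)$ by Lemma~\ref{fold}(i). The interval $I$ contains $0$ and is too long to lie in $[-q+1,8q-1]$, so it contains $-q$ or $8q$. If $-q\in I$, the $3$-APs $\{-q,0,q\}$ and $\{-q,3q,7q\}$ force $c(-q)\in A\cap B$. If $8q\in I$, the $3$-APs $\{0,4q,8q\}$ and $\{6q,7q,8q\}$ force $c(8q)\in A\cap B$. Both are impossible, so $c$ uses at most $m+1$ colors when $n=3^m$. \qed

\begin{thebibliography}{9}

\bibitem{AF}
M.~Axenovich and D.~Fon-Der-Flaass,
On rainbow arithmetic progressions,
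\emph{Electron. J. Combin.} \textbf{11}(1) (2004), \#R1.

\bibitem{BSY}
Z.~Berikkyzy, A.~Schulte and M.~Young,
Anti-van der Waerden numbers of 3-term arithmetic progressions,
\emph{Electron. J. Combin.} \textbf{24}(2) (2017), \#P2.39. arXiv:1604.08819.

\bibitem{awpaper}
S.~Butler, C.~Erickson, L.~Hogben, K.~Hogenson, L.~Kramer, R.~L.~Kramer, J.~C.-H.~Lin, R.~R.~Martin, D.~Stolee, N.~Warnberg and M.~Young,
Rainbow arithmetic progressions,
\emph{J. Comb.} \textbf{7} (2016), 595--626. arXiv:1404.7232.

\bibitem{J}
V.~Jungi\'c, J.~Licht (Fox), M.~Mahdian, J.~Ne\v{s}et\v{r}il and R.~Radoi\v{c}i\'c,
Rainbow arithmetic progressions and anti-Ramsey results,
\emph{Combin. Probab. Comput.} \textbf{12} (2003), 599--620.

\end{thebibliography}

\end{document}
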